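\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{conjecture}[dfn]{Conjecture}
\newtheorem{prop}{Proposition}

\newcommand{\run}[2]{\langle #1,\ #2\rangle}

\begin{document}

\title{Non-repeated cycle lengths and almost uniquely pancyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entringer asked which $n$-vertex graphs have exactly one cycle of each length from $3$ to $n$, and Shi conjectured that there are only seven.
We show that the asymptotic form of this problem has a positive answer: for every $n$ there is an $n$-vertex graph without repeated cycle lengths which contains all lengths from $3$ to $n-n^{2/3+o(1)}$.
We also show that infinitely many graphs miss Entringer's condition by a single cycle, and that infinitely many 2-connected graphs satisfy it with the circumference in place of $n$.
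The exact problem remains open.
\end{abstract}

\section{Introduction}
A graph on $n$ vertices is {\it uniquely pancyclic} if it has exactly one cycle of length $\ell$ for every $3\leq \ell\leq n$.
In 1973 Entringer asked for all such graphs (see \cite{BM}, p.~247, Problem 10).
Shi \cite{Shi} determined those which are outerplanar or have at most $n+3$ edges.
This gave seven graphs, the largest of which have $14$ vertices.
Markstr\"om \cite{Mar} verified by computer that no further example has at most $59$ vertices or at most $n+5$ edges.
We refer to \cite{GKW,KSMC,Zam} for more background and for variants of the problem.

\begin{conjecture}[Shi \cite{Shi}]\label{conj:shi}
There are exactly seven uniquely pancyclic graphs.
\end{conjecture}

Entringer's problem is closely related to the problem of Erd\H{o}s on the maximum number of edges in a graph without repeated cycle lengths (\cite{BM}, p.~247, Problem 11).
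Confirming a conjecture of Boros, Caro, F\"uredi and Yuster \cite{BCFY}, Ma and Yang \cite{MY} proved that a 2-connected $n$-vertex graph with this property has at most $n+\sqrt n+o(\sqrt n)$ edges.
Their proof rests on an approximate structure theory for graphs with few cycles, and they suggested that this theory might help with Entringer's problem.
It is therefore natural to ask whether large graphs are kept far from being uniquely pancyclic by some robust obstruction.

To make this precise, let $u(n)$ be the largest $c$ for which some $n$-vertex graph has no two cycles of the same length and contains cycles of all the lengths $3,4,\ldots,c$.
Then $u(n)\leq n$, with equality if and only if a uniquely pancyclic graph on $n$ vertices exists.
Cycles glued at a common vertex give $u(n)\geq \sqrt{2n}-O(1)$.
Leech \cite{Leech} introduced questions of the same kind for distances in weighted trees.

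Our main result determines $u(n)$ asymptotically.

\begin{thm}\label{thm:main}
For every sufficiently large $n$, there is a connected planar $n$-vertex graph with no two cycles of the same length which contains a cycle of every length from $3$ to $n-O(n^{2/3}\log^{4/3}n)$.
In particular, $\lim_{n\to\infty}u(n)/n=1$.
\end{thm}

Entringer's condition can be weakened in two other natural ways, and each of them also has infinitely many solutions.
A uniquely pancyclic graph is a pancyclic graph with exactly $n-2$ cycles.
The first weakening allows one more cycle.

\begin{thm}\label{thm:singer}
Let $q$ be a prime power and $n=q^2+q+2$.
There is a planar graph with $n$ vertices and $n+q$ edges which has exactly two cycles of length $n-1$ and exactly one cycle of every other length from $3$ to $n$.
\end{thm}

\noindent The proof is short and shows the role that wheels will play, so we give it here.
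Let $N=q^2+q+1$.
By Singer's theorem \cite{Sing}, there is a set $A\subseteq \mathbb Z_N$ of size $q+1$ such that every non-zero element of $\mathbb Z_N$ equals $b-a$ for exactly one ordered pair $(a,b)\in A^2$.
Take the cycle $C$ on $\mathbb Z_N$ in which $x$ is adjacent to $x+1$, and join a new vertex $w$ to every vertex of $A$.
The cycles through $w$ correspond to the ordered pairs $(a,b)$ of distinct elements of $A$: go from $w$ to $a$, follow $C$ in the increasing direction to $b$, and return to $w$.
If $b-a\equiv d \pmod N$ with $1\leq d\leq N-1$, then this cycle has length $d+2$.
So each of the lengths $3,\ldots,N+1$ occurs exactly once among the cycles through $w$.
The only other cycle is $C$, which has length $N=n-1$.
This proves Theorem~\ref{thm:singer}.

The idea of placing the neighbors of a vertex along a Singer set comes from \cite{BCFY}, and it was refined by Lee and Timmons \cite{LT}.
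In those constructions the neighbors lie on a path, so every pair of them gives one cycle.
Here they lie on a cycle, so every pair gives two.

The second weakening keeps the condition exact, but imposes it only up to the circumference.

\begin{thm}\label{thm:circ}
For infinitely many $c$, there is a 2-connected planar graph on $2c+O(\log^2c)$ vertices which has exactly one cycle of each length from $3$ to $c$ and no other cycle.
\end{thm}

We do not prove or disprove Conjecture~\ref{conj:shi}.
What these theorems show is that a proof of it cannot tolerate one extra cycle, and cannot tolerate $o(n)$ extra vertices together with a few longer cycles.

We fix some notation.
All graphs are finite and simple, and the length of a path or cycle is its number of edges.
For integers $a\leq b$ of the same parity, we write $\run ab=\{a,a+2,\ldots,b\}$ and call this set a {\it run}.
A graph {\it realizes} a set $X$ of integers if it has exactly one cycle of each length in $X$ and no other cycle.
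A graph with two specified vertices $x,y$, called its {\it terminals}, {\it spans} a set $Y$ if it has exactly one $(x,y)$-path of each length in $Y$ and no other $(x,y)$-path.
Logarithms are to the base $2$.

The paper is arranged as follows.
Section~2 describes the two kinds of graphs from which our constructions are built.
In Section~3 we prove Lemma~\ref{lem:wheel}, which gives a wheel whose cycles take almost all lengths, each exactly once.
In Section~4 we prove Lemma~\ref{lem:short}, which supplies the missing short lengths using few vertices.
These lemmas are combined in Section~5 to prove Theorem~\ref{thm:main}.
Section~6 contains the proof of Theorem~\ref{thm:circ}, and the last section contains some remarks.

\section{Basic setting}
By a {\it wheel} we mean a graph formed from the following parts.
\begin{itemize}
\item[(i)] A cycle $C$, called the {\it rim}, with distinct vertices $v_0,\ldots,v_t$, and a vertex $w\notin V(C)$, called the {\it hub}.
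\item[(ii)] Graphs $S_0,\ldots,S_t$, called the {\it spokes}, where $S_i$ has terminals $w$ and $v_i$ and meets $C$ only in $v_i$. Any two spokes have only $w$ in common.
\end{itemize}

\begin{prop}\label{prop:wheel}
Every cycle of a wheel is the rim, or lies in one spoke, or consists of a $(w,v_i)$-path in $S_i$, a $(w,v_j)$-path in $S_j$ and one of the two $(v_i,v_j)$-paths in $C$, for some $i<j$.
\end{prop}
\begin{proof}
Consider a cycle other than the rim which does not lie in one spoke.
A spoke $S_i$ meets the rest of the wheel only in $w$ and $v_i$.
So if the cycle has an edge in $S_i$, then its edges in $S_i$ form a $(w,v_i)$-path.
Each such path contains exactly one edge at $w$.
Hence the cycle uses exactly two spokes, and its remaining edges form a path in $C$.
\end{proof}

A {\it bead with sides $p$ and $p'$} consists of two internally disjoint paths of lengths $p$ and $p'$ between two terminals.
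A {\it string} is a sequence of beads in which the second terminal of each bead is identified with the first terminal of the next.
The first terminal of the first bead and the second terminal of the last bead are the terminals of the string.
Shortcuts whose savings are powers of two are a standard device for building sparse pancyclic graphs (see \cite{GKW,Gri}).
We use them in the following form.

\begin{prop}\label{prop:string}
Consider a string of $r$ beads whose $j$-th bead has sides $p_j$ and $p_j+2^j$, and let $p=p_1+\cdots+p_r$.
Then the string spans $\run{p}{p+2^{r+1}-2}$, and its only cycles are its beads, of lengths $2p_j+2^j$ for $1\leq j\leq r$.
\end{prop}
\begin{proof}
A path between the terminals uses one side of each bead.
The subset sums of $\{2,4,\ldots,2^r\}$ are distinct and form $\run{0}{2^{r+1}-2}$.
The beads are the blocks of the string, so there are no other cycles.
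\end{proof}

\section{Almost all lengths come from one wheel}
Throughout this section, let $m\geq 2$ be an integer, let $t\geq 2$ be an even integer, and put
\begin{align}\label{equ:DL}
D=2m+t-2 \quad\mbox{ and }\quad L=(t+2)D+1.
\end{align}
Let $S$ be any graph with two terminals which spans the run $\run{t+1}{t+2m-1}$ of $m$ terms.
We define a wheel $W(S)$ as follows.
The rim has length $L$.
For $0\leq i\leq t$, the vertex $v_i$ is reached from $v_0$ by going $iD$ steps clockwise along the rim.
The spoke $S_0$ is $S$, and for $1\leq i\leq t$ the spoke $S_i$ is a path of length $t+1-i$.

Because the vertices $v_i$ are equally spaced, many pairs of spokes are joined by arcs of the same length.
The decreasing lengths of the spokes spread the resulting cycles over a run.
A run coming from short arcs is then followed by a run coming from long arcs, and the numbers of terms in the two runs always have the same sum.

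\begin{lem}\label{lem:wheel}
The cycles of $W(S)$ which do not lie in $S$ have pairwise distinct lengths, and the set of these lengths is
$$\run{D+3}{(t+1)(D+1)}\ \cup\ \run{2D+4}{(t+2)(D+1)}\ \cup\ \{L\}.$$
\end{lem}
\begin{proof}
Fix $d$ with $1\leq d\leq t$.
We first list the total lengths of a $(w,v_i)$-path in $S_i$ and a $(w,v_{i+d})$-path in $S_{i+d}$, over all $0\leq i\leq t-d$.
For $i\geq 1$ there is one choice of the two paths, and its total length is $2t+2-d-2i$.
As $i$ decreases from $t-d$ to $1$, this takes the values $d+2,d+4,\ldots,2t-d$ (there are none if $d=t$).
For $i=0$ there are $m$ choices, and their total lengths form $\run{2t+2-d}{2t+2m-d}$.
By \eqref{equ:DL} we have $2t+2m=D+t+2$.
So the total lengths are pairwise distinct and form the run
\begin{align}\label{equ:Sigma}
\Sigma_d=\run{d+2}{D+t+2-d}.
\end{align}

The two arcs of the rim between $v_i$ and $v_{i+d}$ have lengths $dD$ and $L-dD$.
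By Proposition~\ref{prop:wheel}, the lengths of the cycles using two spokes are therefore listed, with multiplicity, by the $2t$ runs
$$A_d=dD+\Sigma_d \quad\mbox{ and }\quad B_d=L-dD+\Sigma_d, \qquad 1\leq d\leq t.$$
We pair $A_d$ with $B_{t+1-d}$.
Since $L-(t+1-d)D=(d+1)D+1$, it follows from \eqref{equ:Sigma} that
\begin{align*}
A_d&=\run{d(D+1)+2}{(d+1)D+t+2-d},\\
B_{t+1-d}&=\run{(d+1)D+t+4-d}{(d+2)(D+1)}.
\end{align*}
The first term of $B_{t+1-d}$ exceeds the last term of $A_d$ by $2$.
So these two runs are disjoint, and their union is
$$I_d=\run{d(D+1)+2}{(d+2)(D+1)}.$$
In the same way, the first term of $I_{d+2}$ exceeds the last term of $I_d$ by $2$.
As $t$ is even, $D+1$ is odd, and the terms of $I_d$ have the parity of $d$.
Hence $I_1,I_3,\ldots,I_{t-1}$ partition the run $\run{D+3}{(t+1)(D+1)}$ of odd numbers, while $I_2,I_4,\ldots,I_t$ partition the run $\run{2D+4}{(t+2)(D+1)}$ of even numbers.

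The only remaining cycle outside $S$ is the rim.
Its length $L$ is odd, and
\begin{align}\label{equ:rim}
L-(t+1)(D+1)=D-t=2m-2>0.
\end{align}
So $L$ differs from all the lengths found above, completing the proof.
\end{proof}

For example, if $m=t=2$, then $D=4$ and $L=17$.
The runs $A_1,B_2,A_2,B_1$ are $\{7,9,11\}$, $\{13,15\}$, $\{12,14\}$ and $\{16,18,20\}$, respectively.

\section{Filling in the short lengths}
The short lengths not supplied by Lemma~\ref{lem:wheel} form the set
$$X=\run{3}{D+1}\cup\run{4}{2D+2}.$$
Using a separate cycle for each of them would take about $m^2$ vertices, which is too many.
We will use strings instead.
The beads of these strings, including those of the spoke $S$, are cycles themselves, so we reserve lengths for them in advance.

\begin{lem}\label{lem:short}
There is an absolute constant $K$ such that the following holds for all sufficiently large $k$.
Let $m=2^k$, let $t$ be an even integer with $4k^4\leq t\leq m$, and let $D=2m+t-2$.
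Then there are vertex-disjoint graphs $S$ and $F$, with at most $Kk^2m$ vertices in total, such that:
\begin{itemize}
\item[1).] $S$ is a string extended at one end by a path, and it spans $\run{t+1}{t+2m-1}$;
\item[2).] $F$ is planar, and $S\cup F$ realizes $X$.
\end{itemize}
\end{lem}
\begin{proof}
Note that $2m\leq D\leq 3m$.
Put $R=2k^2$.
For $1\leq j\leq k$ and $1\leq s\leq R$, let $Q(j,s)$ be a bead with sides $Rj+s$ and $Rj+s+2^j$.
As a cycle it has length
$$z(j,s)=2^j+2(Rj+s).$$
For fixed $j$, these numbers form a run $Z_j$ of even numbers, and $\max Z_j<\min Z_{j+1}$.
So all the $z(j,s)$ are distinct.
They lie between $4$ and $m+2R(k+1)\leq 2m$, and hence $Z=Z_1\cup\cdots\cup Z_k$ is a subset of $X$.

For $1\leq r\leq k$, let $T(r,s)$ be the string with beads $Q(1,s),\ldots,Q(r,s)$.
The shortest path between its terminals has length
\begin{align}\label{equ:base}
p(r,s)=\sum_{j=1}^r(Rj+s)\leq kR(k+1)\leq 4k^4.
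\end{align}
We obtain $S$ from $T(k,1)$ by attaching a path of length $t+1-p(k,1)$ at one terminal, and taking the far end of this path as the new terminal.
This length is positive by \eqref{equ:base}.
By Proposition~\ref{prop:string}, the first item holds, and $S$ realizes $\{z(j,1):1\leq j\leq k\}$.
Also $S$ has $O(m)$ vertices.

Next let $Y=\{\ell\in X\setminus Z:\ell>4k^4\}$.
The odd elements of $Y$ form one run, and its even elements form at most $k+1$ runs.
Each of these runs has at most $D\leq 3\cdot 2^k$ terms.
By the binary expansion of its number of terms, each can be cut into at most $k+3$ runs whose sizes belong to $\{1,2,4,\ldots,2^k\}$.
This partitions $Y$ into at most $(k+2)(k+3)\leq R-1$ runs, which we label by distinct indices $s\in\{2,\ldots,R\}$.

Suppose that the run with label $s$ has first term $y$ and has $2^r$ terms.
If $r=0$, let $F_s$ be a cycle of length $y$.
If $r\geq 1$, let $F_s$ be obtained from $T(r,s)$ by joining its terminals with a new path of length $y-p(r,s)$.
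This length is positive by \eqref{equ:base}, and no multiple edge arises because all sides of the beads have length at least $2$.
By Proposition~\ref{prop:string}, the cycles of $F_s$ through the new path take each length of the run exactly once.
The other cycles of $F_s$ have the lengths $z(1,s),\ldots,z(r,s)$.
The longest cycle through the new path has length at most $2D+2$ and misses fewer than $4k^4$ vertices of $F_s$.
So $F_s$ has $O(m)$ vertices.

Different graphs among $S$ and the $F_s$ use different values of $s$ for their beads, and $Y\cap Z=\emptyset$.
Hence their disjoint union realizes a set $X'$ with $Y\subseteq X'\subseteq Y\cup Z\subseteq X$.
Let $F$ be the disjoint union of all the $F_s$ and of one cycle of length $\ell$ for each $\ell\in X\setminus X'$.
Then the second item holds.

It remains to count vertices.
The graphs $S$ and $F_s$ have $O(Rm)$ vertices in total.
Every $\ell\in X\setminus X'$ lies in $Z$ or is at most $4k^4$.
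So the separate cycles have at most
$$\sum_{j=1}^kR\big(2^j+2R(k+1)\big)+(4k^4)^2=O(k^2m)$$
vertices in total. This finishes the proof.
\end{proof}

\section{Proof of the main result}
We now prove Theorem~\ref{thm:main}.
Let $n$ be sufficiently large, and let $m=2^k$ be the power of two with
$$m\leq (n/\log n)^{2/3}<2m.$$
For an even integer $t\geq 2$, put $c(t)=(t+1)(2m+t-1)+1$.
With $K$ as in Lemma~\ref{lem:short}, let $t$ be the largest even integer such that
\begin{align}\label{equ:t}
c(t)+t^2+(K+2)k^2m\leq n.
\end{align}
Since $k^2m=o(n)$ and $n=o(m^2)$, we have $t=\Theta(n/m)=\Theta(n^{1/3}\log^{2/3}n)$.
In particular $4k^4\leq t\leq m$.
Define $D$ and $L$ by \eqref{equ:DL}, so that $c(t)=(t+1)(D+1)+1$.

Let $S$ and $F$ be given by Lemma~\ref{lem:short}, and let $G_0$ be the disjoint union of $W(S)$ and $F$.
Clearly $G_0$ is planar.
The graph $S\cup F$ realizes $\run{3}{D+1}\cup\run{4}{2D+2}$, and the lengths of all other cycles of $G_0$ are given by Lemma~\ref{lem:wheel}.
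Therefore $G_0$ realizes
$$\run{3}{(t+1)(D+1)}\ \cup\ \run{4}{(t+2)(D+1)}\ \cup\ \{L\}.$$
So $G_0$ has no two cycles of the same length, and it has a cycle of every length from $3$ to $c(t)$.

By \eqref{equ:rim}, the rim has $L=c(t)+2m-3$ vertices.
The spokes $S_1,\ldots,S_t$ have fewer than $t^2$ inner vertices in total.
Together with Lemma~\ref{lem:short} and \eqref{equ:t}, this gives
$$|V(G_0)|\leq c(t)+2m+t^2+Kk^2m\leq n.$$
Add isolated vertices to reach $n$ vertices, and then join the components by bridges.
The resulting graph is connected and planar, and it has the same cycles as $G_0$.

Finally, \eqref{equ:t} fails for $t+2$, and $c(t+2)-c(t)=O(m)$. Hence
$$n-c(t)=O(t^2+k^2m)=O(n^{2/3}\log^{4/3}n).$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Stopping at the circumference}
In this section we prove Theorem~\ref{thm:circ}.
Say that a graph with terminals $x,y$ has {\it type} $(b,m,a)$ if it realizes $\{3,\ldots,b\}$ and spans $\{a,\ldots,a+m-1\}$.
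We will use three operations on a graph which spans $\{a,\ldots,a+m-1\}$.
\begin{itemize}
\item[(E)] Attach a path of length $s\geq 0$ at $y$, and move the terminal $y$ to its far end.
This creates no cycle and increases $a$ by $s$.
\item[(P)] If $a\geq 3$, add a new $(x,y)$-path of length $a-1$.
This creates one cycle of each length from $2a-1$ to $2a+m-2$.
The new graph spans $\{a-1,\ldots,a+m-1\}$.
\item[(B)] Attach a bead with sides $p\geq 1$ and $p+m$ at $y$, and move the terminal $y$ to its far end.
This creates one cycle, of length $2p+m$.
The new graph spans $\{a+p,\ldots,a+p+2m-1\}$.
\end{itemize}
All three operations preserve the property of being a two-terminal series-parallel graph.
We apply (B) only with $m\geq 2$, so all our graphs are simple.

\begin{prop}\label{prop:round}
Let $H$ have type $(b,m,a)$, where $b$ is odd, $m$ is even, $b\geq m+3$ and $2a\leq b+3$.
Then the operations above turn $H$ into a graph of type $(b+2m+2,\ 2m+4,\ b)$, adding $(5b+9)/2+m-a$ edges.
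\end{prop}
\begin{proof}
We leave the length $b+1$ unused until the last step.
Use (E) to make the shortest path between the terminals have length $(b+3)/2$, and apply (P).
This creates the cycle lengths $b+2,\ldots,b+m+1$.
There are now $m+1$ paths, the shortest of length $(b+1)/2$.
Use (E) to raise this length to $(b+m+3)/2$, and apply (P) again.
This creates the cycle lengths $b+m+2,\ldots,b+2m+2$.
There are now $m+2$ paths, the shortest of length $(b+m+1)/2$.

Finally apply (B) with $p=(b-m-1)/2\geq 1$.
The new cycle has length $2p+(m+2)=b+1$.
There are now $2m+4$ paths, the shortest of length $(b+m+1)/2+p=b$.
The five steps add
$$\frac{b+3}{2}-a,\qquad \frac{b+1}2,\qquad \frac{m+2}2,\qquad \frac{b+m+1}2,\qquad b+1$$
edges, respectively, which gives the stated total.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:circ}.]
A triangle with two of its vertices as terminals has type $(3,2,1)$.
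Applying (B) with $p=1$ gives type $(4,4,2)$.
Then (E) with $s=1$ followed by (P) gives type $(8,5,2)$, and (E) with $s=3$ followed by (P) gives a graph $H_0$ of type $(13,6,4)$.

For $i\geq 0$ put
$$m_i=10\cdot 2^i-4,\qquad b_i=2m_i+1-6i,\qquad a_0=4,\qquad a_{i+1}=b_i.$$
Then $m_{i+1}=2m_i+4$ and $b_{i+1}=b_i+2m_i+2$.
For every $i$, the number $b_i$ is odd, $m_i$ is even and $b_i\geq m_i+3$.
We also have $2a_0\leq b_0+3$, and $2a_{i+1}\leq b_{i+1}+3$ because $b_i\leq 2m_i+5$.
So Proposition~\ref{prop:round} yields, by induction, a two-terminal series-parallel graph $H_i$ of type $(b_i,m_i,a_i)$ for every $i$.

Let $G_i$ be obtained from $H_i$ by joining its terminals with a new path of length $b_i+1-a_i\geq 2$.
Then $G_i$ is 2-connected and planar.
Its cycles through the new path take each of the lengths $b_i+1,\ldots,b_i+m_i$ exactly once.
Hence $G_i$ realizes $\{3,\ldots,c_i\}$, where $c_i=b_i+m_i=3m_i+O(i)$.

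For $j\leq i$ we have $b_j=2m_j+O(i)$ and $a_j=m_j+O(i)$.
By Proposition~\ref{prop:round}, passing from $H_j$ to $H_{j+1}$ adds $5m_j+O(i)$ edges.
Since $m_0+\cdots+m_{i-1}=m_i+O(i)$ and the last path has length $m_i+O(i)$, the graph $G_i$ has $6m_i+O(i^2)$ edges.
Each operation changes the difference between the numbers of edges and vertices by at most $1$.
So $G_i$ has $6m_i+O(i^2)=2c_i+O(\log^2c_i)$ vertices, as required.
\end{proof}

\section{Concluding remarks}
We have shown that $u(n)=n-o(n)$, but we cannot decide whether $u(n)=n$ for infinitely many $n$.
We do not even know whether $n-u(n)$ is unbounded.

The graphs in Theorem~\ref{thm:singer} have $n+(1+o(1))\sqrt n$ edges.
Deleting one of the two spokes of the 4-cycle leaves a 2-connected graph without repeated cycle lengths, which asymptotically attains the bound of Ma and Yang \cite{MY}.
So one extra cycle is enough to reconcile pancyclicity with the densest graphs allowed by their theorem.
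This extra cycle cannot be avoided by choosing the neighbors of the hub differently.
Indeed, in a wheel whose spokes are edges and whose rim has length $L\geq 5$, a 4-cycle consists of two spokes and an arc of length $2$.
The same two spokes and the other arc form a second cycle of length $L$.

The graphs in Theorem~\ref{thm:main} are not 2-connected, and beyond the last length of the initial interval they have some further cycles, of distinct lengths.
The graphs in Theorem~\ref{thm:circ} have neither drawback, but their longest cycles cover only about half of the vertices.
It would be interesting to know whether there are arbitrarily large 2-connected $n$-vertex graphs which realize $\{3,\ldots,c\}$ with $c=(1-o(1))n$.

\end{document}
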